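% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1
\NoBlackBoxes

\def\U{{\overline U}}
\def\ad{\operatorname{ad}}
\def\pl{\operatorname{pl}}
\def\diag{\operatorname{diag}}

\topmatter

\title A short proof that an affine PI Hopf algebra need not be finite
over a normal commutative Hopf subalgebra \endtitle

\rightheadtext{A short proof for affine PI Hopf algebras}

\abstract Gelaki and Letzter showed that the bosonization of the
enveloping algebra of $\pl(1,1)$ is an affine noetherian PI Hopf algebra
that is finite over no normal commutative Hopf subalgebra. We derive
this, in a stronger form, from one computation with $2{\times}2$
matrices. Their theorem also asserts primeness, which Andruskiewitsch
and Brown found to be false: the algebra is only semiprime. Our proof
establishes the corrected theorem and, at the same time, shows that
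changing one relation gives a Hopf algebra with all of the properties
originally claimed. \endabstract

\endtopmatter

\document

\head 1. Introduction \endhead

The best known affine Hopf algebras with a polynomial identity, such as
the usual quantum groups at roots of unity, are finite modules over
normal commutative Hopf subalgebras. Brown \cite{2, Question B} asked
whether this is always so. Gelaki and Letzter \cite{7, Theorem 3.2}
answered in the negative with the Radford biproduct $\U$ of the
enveloping algebra of the Lie superalgebra $\pl(1,1)$ and the group of
order two. Their theorem says that $\U$ is affine, noetherian, prime and
PI, and that it is finite on neither side over any normal commutative
Hopf subalgebra. That statement cannot be proved exactly as printed:
Andruskiewitsch and Brown \cite{1, \S2.2} showed that $\U$ is semiprime
but {\sl not\/} prime. In this note a single argument proves the
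corrected statement for $\U$, and the uncorrected statement, primeness
included, for a Hopf algebra differing from $\U$ in one defining
relation.

We know of two earlier routes to the failure of finiteness. The proof in
\cite{7} describes Hopf subalgebras of $\U$ by the structure theorems of
Radford and Kostant, and then treats three cases using integrality and
Gelfand-Kirillov dimension. Alternatively, $\U$ is not finite over its
center \cite{1, Theorem 2}, whereas an affine Hopf algebra finite over a
normal commutative Hopf subalgebra is \cite{5, \S2.2}. The first of these
facts is deduced from the Harish-Chandra theorem for Lie superalgebras,
and the second from Skryabin's theorem on invariants. Semiprimeness is a
separate matter, obtained in \cite{1} from the primeness of the
enveloping algebra and the Fisher-Montgomery theorem. Here we instead
write the algebra as a ring of $2{\times}2$ matrices. Its ring-theoretic
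properties can then be read off, and a double commutator shows that every
normal commutative subalgebra maps to the constants under a surjection
onto a polynomial ring. The only outside results in the proof are the
Hilbert basis theorem and the Cayley-Hamilton theorem.

\head 2. Preparatory Results \endhead

We work with unital algebras over an arbitrary field $k$ of
characteristic zero. The bracket $[a,b]$ always means $ab-ba$, and the
$e_{ij}$ are the $2{\times}2$ matrix units.

\subhead 2.1 \endsubhead Let $H$ be a Hopf algebra with structure maps
$\Delta$, $\epsilon$, $S$. Call a subalgebra of $H$ {\sl stable\/} if it
is preserved by at least one of the two adjoint actions
$$(\ad_l a)(h)=\sum a_1hS(a_2), \qquad (\ad_r a)(h)=\sum S(a_1)ha_2 .$$
A {\sl normal\/} Hopf subalgebra is one preserved by both, and so it is
stable.

\proclaim{2.2 Lemma} Suppose that $t\in H$ is grouplike and that
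$\Delta(u)=u\otimes 1+t\otimes u$. If $h$ commutes with $t$ and lies in a
commutative stable subalgebra $C$, then $[h,[h,u]]=0$. \endproclaim

\demo{Proof} Since $S(u)=-t^{-1}u$, we have $(\ad_l u)(h)=-[h,u]$ and
$(\ad_r u)(h)=t^{-1}[h,u]$. One of these lies in $C$, and therefore
commutes with $h$. \qed\enddemo

\proclaim{2.3 Lemma} Let $x$ be a non-zero-divisor in a nonzero
commutative algebra $R$, and let $A$ be a subalgebra of $M_2(R)$
containing $xM_2(R)$. Then $A$ is PI. It is semiprime if $R$ is reduced,
and it is prime if and only if $R$ is a domain. \endproclaim

\demo{Proof} By Cayley-Hamilton, a $2{\times}2$ matrix of trace zero has
scalar square, so $A$ satisfies the identity $[[X,Y]^2,Z]=0$.

Suppose that $fAg=0$, with $f,g\in A$. Then $f(xe_{jl})g=0$, and so
$f_{ij}g_{lm}=0$ for all $i,j,l,m$. If $R$ is a domain, this gives $f=0$
or $g=0$. If $R$ is reduced and $f=g$, it gives $f=0$. Finally, if $rs=0$
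for nonzero $r,s\in R$, then the scalar matrices $xr$ and $xs$ are
nonzero central elements of $A$ with product zero, so $A$ is not prime.
\qed\enddemo

\head 3. The Example \endhead

\subhead 3.1 \endsubhead (i) For $\lambda\in\{0,1\}$, let $H_\lambda$ be
the algebra generated by commuting elements $x,y,t^{\pm1}$ and two
further elements $u,v$, with $x$ central and
$$\gather [y,u]=u,\qquad [y,v]=-v,\qquad tu=-ut,\qquad tv=-vt, \tag1\\
u^2=v^2=0,\qquad uv+vu=x,\qquad t^2=1+\lambda x. \tag2 \endgather$$
Its Hopf structure is given by making $t$ grouplike and setting
$$\Delta(z)=z\otimes 1+g\otimes z,\qquad \epsilon(z)=0,\qquad
S(z)=-g^{-1}z$$
for $(z,g)=(y,1),\ (u,t),\ (v,t),\ (x,t^2)$.

(ii) The relations not involving $t$ define the enveloping algebra of
$\pl(1,1)$. When $\lambda=0$ we have adjoined to it a grouplike
involution acting by parity. Thus $H_0$ is, by definition, the Hopf
algebra $\U$ of \cite{7}.

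(iii) We check that the formulas in (i) define a Hopf algebra for either
value of $\lambda$. Plainly $\epsilon$ respects every relation, while
$\Delta$ and the antimultiplicative map $S$ respect (1), the relation
$yt=ty$, and the centrality of $x$. They respect (2) because, for
$a,b\in\{u,v\}$,
$$\gather
\Delta(a)\Delta(b)+\Delta(b)\Delta(a)
 =(ab+ba)\otimes 1+t^2\otimes(ab+ba),\\
S(a)S(b)=-t^{-2}ab,\qquad 1\otimes1+\lambda\Delta(x)=t^2\otimes t^2,
\qquad 1+\lambda S(x)=t^{-2}. \endgather$$
The Hopf algebra axioms hold on the generators, and hence everywhere.

\proclaim{3.2 Theorem} Let $H$ be either $H_0=\U$ or $H_1$.

{\rm (i)} $H$ is an affine noetherian semiprime PI Hopf algebra.

{\rm (ii)} If $C$ is a commutative stable subalgebra of $H$, for instance
a normal commutative Hopf subalgebra, then $H$ is finitely generated
neither as a left nor as a right $C$-module.

{\rm (iii)} $H_1$ is prime, and $H_0$ is not. \endproclaim

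The proof occupies (3.3)--(3.5).

\subhead 3.3 \endsubhead (i) Put
$R=k[x,y,t^{\pm1}]/\langle t^2-1-\lambda x\rangle$. For $\lambda=0$ this
is $k[x,y]\times k[x,y]$, and for $\lambda=1$ it is the domain
$k[y,t^{\pm1}]$, with $x=t^2-1$. In both cases $R$ is reduced and
noetherian, and $x$ is a non-zero-divisor. Let $\sigma$ be the
automorphism of $R$ given by
$$\sigma(x)=x,\qquad \sigma(y)=y+1,\qquad \sigma(t)=-t .$$
We denote elements of $R$ and their images in $H$ by the same letters.
The relations (1) and the centrality of $x$ say precisely that
$$ru=u\sigma(r)\quad\text{and}\quad vr=\sigma(r)v
\qquad\text{for all $r\in R$}. \tag3$$
From (2) and (3) we get $H=R+uR+vR+uvR=R+Ru+Rv+Ruv$. Hence the affine
algebra $H$ is noetherian on both sides.

(ii) The assignments
$$r\mapsto\diag(\sigma(r),r),\qquad u\mapsto e_{12},\qquad
v\mapsto xe_{21}$$
respect (2) and (3). They therefore define a $k$-algebra homomorphism
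$\rho\colon H\to M_2(R)$, and for $a,b,c,d\in R$,
$$\rho(a+ub+vc+uvd)=
\bmatrix \sigma(a)+x\sigma(d) & b\\ x\sigma(c) & a \endbmatrix . \tag4$$

\subhead 3.4 \endsubhead We next prove part (ii) of the theorem. The
defining relations show that there is an algebra surjection
$$\pi\colon H\to k[y],\qquad y\mapsto y,\quad t\mapsto 1,\quad
x,u,v\mapsto 0 .$$
It suffices to show that $\pi(C)=k$. Indeed, $\pi$ then carries any set
of left or right $C$-module generators of $H$ to a set spanning the
infinite dimensional space $k[y]$.

Take an element $f=a+ub+vc+uvd$ of $C$, so that $\pi(f)=\pi(a)$. Both
adjoint actions of $t$ send $f$ to $a-ub-vc+uvd$. Averaging, we find that
$h=a+uvd$ lies in $C$. As $h$ commutes with $t$, (2.2) and (4) give
$$0=\rho\bigl([h,[h,u]]\bigr)
   =\bigl(\sigma(a)+x\sigma(d)-a\bigr)^2e_{12}.$$
Since $R$ is reduced, $\sigma(a)\equiv a$ modulo $xR$, and consequently
$\sigma^2(a)\equiv a$ modulo $xR$. Now $\sigma^2$ fixes $x$ and $t$ and
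sends $y$ to $y+2$. Applying $\pi$, we see that the polynomial $p=\pi(a)$
satisfies $p(y+2)=p(y)$. In characteristic zero such a polynomial is
constant. Thus $\pi(f)\in k$, as required.

\subhead 3.5 \endsubhead Because $x$ is a non-zero-divisor, (4) shows
that $\rho$ is injective. Letting $a,b$ range over $xR$ and $c,d$ over
$R$ in (4), we also see that $\rho(H)\supseteq xM_2(R)$. By (2.3), $H$ is
PI and semiprime, and it is prime exactly when $R$ is a domain, that is,
when $\lambda=1$. This completes the proof of the theorem. \qed

\remark{{\bf 3.6} Remarks} (i) The Hopf algebra $H_1$ is not new. Over
$\Bbb C$ it is the unrolled restricted quantum group of $\frak{sl}(2)$ at
$q=\sqrt{-1}$. In terms of the generators $E,F,K,H$ of \cite{6, \S2.2},
one has $t=K^{-1}$, $y=H/2$, $u=2qEK^{-1}$ and $v=F$.

(ii) Primeness can also be restored without leaving the class of Radford
biproducts \cite{9} of the enveloping algebra of $\pl(1,1)$. Use an
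infinite cyclic group $\langle t\rangle$, acting by parity, and give
$x,y,u,v$ the degrees $1,1,t,t^{-1}$. The biproduct has the presentation
in (3.1i) with the relation on $t^2$ omitted, and $t$ and $u$ have the
same coproducts as before. No other coproducts were used in (3.3)--(3.5),
so the proof applies unchanged, with the domain $R=k[x,y,t^{\pm1}]$.

(iii) The center of a Hopf algebra is stable. Hence (3.2ii) contains
\cite{1, Theorem 2}, and $H_1$ is a prime example of the kind asked for
after that theorem. Since $C$ need not be a subcoalgebra, (3.2ii) also
rules out the commutative normal coideal subalgebras of
\cite{3, Question D}. We claim no priority for these consequences or for
the example in (ii). Brown \cite{4, \S3.2} reports on recent work, cited
there as [ABS26], that studies bosonizations by the infinite cyclic group
and finds many PI Hopf algebras not finite over their centers. We have
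not seen that work. \endremark

\head 4. Acknowledgment \endhead

The example $\U$, and the idea that the shift $y\mapsto y+1$ obstructs
finiteness, are due to Gelaki and Letzter \cite{7, 3.3 and 3.7}. The
correction concerning primeness is due to Andruskiewitsch and Brown; their
central zero divisors are, under $\rho$, the scalar matrices $x(1\pm t)$.
A difference equation modulo $x$, similar to the one in (3.4), occurs in
their computation of the anticenter \cite{1, \S3.2}. The map $\rho$ is
the generic form of the familiar two-dimensional highest weight modules,
and subrings of matrix rings are a classical source of counterexamples in
PI theory (cf\. \cite{8, Chapter 13}).

\Refs

\ref\no 1 \by N. Andruskiewitsch and K. A. Brown \paper On the
bosonization of the enveloping algebra of a finite dimensional Lie
superalgebra \paperinfo arXiv:2404.18641 \yr 2024 \endref

\ref\no 2 \by K. A. Brown \paper Representation theory of Noetherian Hopf
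algebras satisfying a polynomial identity \jour Contemp. Math. \vol 229
\yr 1998 \pages 49--79 \endref

\ref\no 3 \bysame \paper Noetherian Hopf algebras \paperinfo
arXiv:0709.2334 \yr 2007 \endref

\ref\no 4 \bysame \paper Report on AS-Gorenstein Hopf algebras \paperinfo
arXiv:2605.00774 \yr 2026 \endref

\ref\no 5 \by K. A. Brown and M. Couto \paper Affine
commutative-by-finite Hopf algebras \paperinfo arXiv:1907.10527 \yr 2019
\endref

\ref\no 6 \by F. Costantino, N. Geer, and B. Patureau-Mirand \paper Some
remarks on the unrolled quantum group of $\frak{sl}(2)$ \paperinfo
arXiv:1406.0410 \yr 2014 \endref

\ref\no 7 \by S. Gelaki and E. S. Letzter \paper An affine PI Hopf
algebra not finite over a normal commutative Hopf subalgebra \jour Proc.
Amer. Math. Soc. \vol 131 \yr 2003 \pages 2673--2679 \finalinfo
arXiv:math/0112038 \endref

\ref\no 8 \by J. C. McConnell and J. C. Robson \book Noncommutative
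Noetherian Rings \publ Wiley \publaddr Chichester \yr 1987 \endref

\ref\no 9 \by D. E. Radford \paper The structure of Hopf algebras with a
projection \jour J. Algebra \vol 92 \yr 1985 \pages 322--347 \endref

\endRefs

\enddocument
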